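\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}

\title{\bf Spanning $m$-tree-connected subgraphs\\ with maximum degree $2m$ in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasanvand proved that every $\frac12m(m+3)$-tough graph of order at least $2m$ has a spanning $m$-tree-connected subgraph with maximum degree at most $2m+1$. He conjectured that higher toughness allows the optimal degree bound $2m$. We prove this conjecture for every $m\ge2$. More precisely, there is an absolute constant $c$ such that, for $m\ge 2$, every $(2m+c\sqrt m)$-tough graph of order at least $2m+1$ has a spanning subgraph that is $2m$-regular and $2m$-edge-connected. The leading term $2m$ of the toughness is best possible, even for the degree bound $2m+1$.

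The remaining case $m=1$ is the path version of Chv\'atal's toughness conjecture, and we do not settle it. For this case, our method shows that sufficiently tough graphs of order $n$ have cycles of length $\Omega(n^{0.8})$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, unless stated otherwise. This is no restriction, since parallel edges do not affect toughness. Let $G$ be a graph. We write $\delta(G)$, $\Delta(G)$, and $\omega(G)$ for its minimum degree, maximum degree, and number of components. For $A\subseteq V(G)$, the number of edges leaving $A$ is $d_G(A)$, and the set of neighbours of $A$ outside $A$ is $N_G(A)$. Deleting a vertex set $S$ gives $G\setminus S$, and deleting an edge set $Y$ gives $G-Y$. A {\bf factor} is a spanning subgraph, and an {\bf $f$-factor} is a factor in which each vertex $v$ has degree $f(v)$. A {\bf $\{2,3\}$-factor} has all degrees equal to $2$ or $3$. A graph with $m$ edge-disjoint spanning trees is {\bf $m$-tree-connected}. We put $x^+=\max\{0,x\}$.

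The graph $G$ is {\bf $t$-tough} if $t\,\omega(G\setminus Z)\le|Z|$ whenever $G\setminus Z$ is disconnected. For a real number $a\ge0$, we call $G$ {\bf $(t,a)$-tough} if
$$t\,\omega(G\setminus Z)\le |Z|+a$$
whenever $G\setminus Z$ is disconnected or is a single vertex. Thus $G$ is $(t,0)$-tough if and only if it is $t$-tough and has order at least $t+1$. In that case, $G\setminus S$ is $(t,|S|)$-tough for every $S\subseteq V(G)$. We say that $G$ is {\bf sufficiently tough} if it is $(\tau,0)$-tough for a suitably large $\tau$ depending only on the parameters fixed before $G$.

In 1973 Chv\'atal~\cite{Chv} conjectured that sufficiently tough graphs are Hamiltonian. Regular factors with no connectivity requirement were obtained by Enomoto, Jackson, Katerinis, and Saito (1985).

\begin{thm}[\cite{EJKS}]\label{thm:EJKS}
Every $k$-tough graph of order $n\ge k+1$ with $kn$ even has a $k$-factor.
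\end{thm}

The known results with a connectivity requirement lose one in the degree. Win (1989)~\cite{Win} found spanning trees of maximum degree at most three in $1$-tough graphs, and Ellingham and Zha (2000)~\cite{EZ} found connected $\{2,3\}$-factors in $4$-tough graphs. Hasanvand (2022) extended Win's result to $m$ trees. In terms of toughness alone, his result reads as follows.

\begin{thm}[\cite{H}]\label{thm:H}
Every $\frac12m(m+3)$-tough graph of order at least $2m$ has an $m$-tree-connected factor with maximum degree at most $2m+1$.
\end{thm}

He also showed that toughness $4m^2$ gives such a factor with all degrees in $\{2m,2m+1\}$~\cite{Hf}, and that toughness linear in $m$ suffices under a stronger hypothesis on isolated vertices~\cite{Hiso,H}. An $m$-tree-connected graph of order $n$ has at least $m(n-1)$ edges, so for $n>2m$ the least possible degree bound is $2m$. He conjectured that it can be reached.

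\begin{conj}[\cite{H}]\label{conj}
For each $m\ge1$ there is a number $t_m$ such that all $t_m$-tough graphs of order at least $2m$ have an $m$-tree-connected factor with maximum degree at most $2m$.
\end{conj}

In this paper, we prove Conjecture~\ref{conj} for all $m\ge2$ in a stronger form. At the same time, we lower the quadratic toughness of Theorem~\ref{thm:H} to a linear one.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that the following holds for every $m\ge2$ and every $(2m+c\sqrt m)$-tough graph $G$.
\begin{enumerate}
\item If $|V(G)|\ge2m+1$, then $G$ has a $2m$-edge-connected $2m$-factor.
\item If $|V(G)|\ge2m$, then $G$ has an $m$-tree-connected factor $H$ with $\Delta(H)\le2m$.
\end{enumerate}
\end{thm}

In a simple $k$-regular graph, an edge cut with fewer than $k$ edges has more than $k$ vertices on each side. So we first build a factor of small degree that handles the cuts with two large sides, and then complete it to a regular factor. In Section~\ref{sec:rigid}, we obtain the required factors from the rigidity matroid. Section~\ref{sec:large} treats large $m$. Section~\ref{sec:all} treats each fixed $m\ge2$ by a second construction. That construction makes $c$ very large, so Theorem~\ref{thm:H} still needs less toughness when $m$ is small.

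In Section~\ref{sec:sharp}, we show that the leading term in Theorem~\ref{thm:main} is optimal.

\begin{thm}\label{thm:sharp}
Let $m\ge2$ and $\varepsilon\in(0,1)$.
\begin{enumerate}
\item Infinitely many $(2m-\varepsilon)$-tough graphs have no $m$-tree-connected factor $H$ with $\Delta(H)\le2m$.
\item Infinitely many $(2m+1-2\lceil\sqrt{2m}\,\rceil)$-tough graphs have no $m$-tree-connected factor $H$ with $\Delta(H)\le2m+1$.
\end{enumerate}
\end{thm}

Hence the optimal toughness is within $O(\sqrt m)$ of $2m$, both in Theorem~\ref{thm:H} and in Conjecture~\ref{conj} for $m\ge2$.

For $m=1$, Conjecture~\ref{conj} asks for Hamiltonian paths in tough graphs, and it remains open. The fractional version of Chv\'atal's conjecture was recently proved by Wang~\cite{Wang}, and with toughness $2$ by Chen and Tang~\cite{CT}. Segal and Verstraete~\cite{SV} showed that $\frac{266}5$-tough graphs of order $n$ have cycles of length $\Omega(n^{9/131})$. For a larger toughness constant, Corollary~\ref{cor:cycle} raises this exponent to $0.8$.

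We also leave open whether the error term in Theorem~\ref{thm:main} is needed.

\begin{que}
Does Conjecture~\ref{conj} hold with $t_m=2m$ for all large $m$?
\end{que}

\section{Basic tools}

\subsection{Vertices of small degree and $f$-factors}

Our first lemma limits the number of vertices of small degree. Its greedy step is the independent set lemma used in~\cite{Hiso,H}.

\begin{lem}\label{lem:low}
Let $G$ be $(t,a)$-tough, and let $h,\beta>0$ satisfy $t\ge h+\frac{(h+1-\beta)^2}{4\beta}$. Then
$$\sum_{v\in V(G)}(h-d_G(v))^+\le\beta a.$$
\end{lem}

\begin{proof}
Among the vertices of degree less than $h$, repeatedly choose a remaining vertex $v$ with the least $d_G(v)$, put it into a set $I$, and discard it together with its neighbours. The sum in question is at most $\sum_{v\in I}(h-d_G(v))(d_G(v)+1)$. For every real $x$,
$$(h-x)(x+1-\beta)\le\tfrac14(h+1-\beta)^2\le\beta(t-h),$$
and so $(h-x)(x+1)\le\beta(t-x)$. We may assume that $I\ne\emptyset$. The vertices of $I$ are isolated in $G\setminus N_G(I)$, so $t|I|\le a+\sum_{v\in I}d_G(v)$. Thus $\sum_{v\in I}(t-d_G(v))\le a$, and the lemma follows.
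\end{proof}

\begin{cor}\label{cor:small}
Fix positive integers $\ell,\Delta$ and $\varepsilon>0$. Let $G$ be sufficiently tough, and let $B$ be a factor of $G$ with $\Delta(B)\le\Delta$. Then for every $Z\subseteq V(G)$, the graph $(G-E(B))\setminus Z$ has at most $\varepsilon|Z|$ components of order at most $\ell$.
\end{cor}

\begin{proof}
The vertices of such components have degree at most $\ell+\Delta-1$ in $G\setminus Z$. Apply Lemma~\ref{lem:low} to $G\setminus Z$ with $h=\ell+\Delta$ and $\beta=\varepsilon$.
\end{proof}

We use the following consequence of Tutte's $f$-factor theorem. The term $+1$ is allowed because the deficiency in Tutte's condition is even when $\sum_vf(v)$ is even.

\begin{thm}[Tutte~\cite{Tutte}]\label{thm:Tutte}
Let $f$ be a nonnegative integer-valued function on $V(G)$ with even sum. Then $G$ has an $f$-factor, provided that for all disjoint $S,T\subseteq V(G)$,
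$$\omega(G\setminus(S\cup T))+\sum_{v\in T}\big(f(v)-d_{G\setminus S}(v)\big)\le\sum_{v\in S}f(v)+1.$$
\end{thm}

The next corollary is a weak form of a theorem of Katerinis~\cite{Kat}.

\begin{cor}\label{cor:12}
If $G$ is $(10,0)$-tough and $f:V(G)\to\{1,2\}$ has even sum, then $G$ has an $f$-factor.
\end{cor}

\begin{proof}
Since $\omega(G\setminus(S\cup T))\le1+(|S|+|T|)/10$, the left side in Theorem~\ref{thm:Tutte} is at most $1+|S|/10+\sum_{v\in T}(3-d_{G\setminus S}(v))$. By Lemma~\ref{lem:low} with $h=3$ and $\beta=1/2$, the last sum is at most $|S|/2$.
\end{proof}

\subsection{Matroid bases with small degrees}

We refer to~\cite{Sch} for the standard theorems on matroids and matchings. For a matroid $\mathcal N$ with rank function $r$, let $\mathcal N^s$ be the union of $s$ copies of $\mathcal N$. By the matroid union theorem, a set $E$ has rank
\begin{equation}\label{eq:union}
\min_{Y\subseteq E}\big(|Y|+s\,r(E\setminus Y)\big)
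\end{equation}
in $\mathcal N^s$. We need the following case of the iterative relaxation theorem of Kir\'aly, Lau, and Singh, stated in its linear programming form.

\begin{thm}[\cite{KLS}]\label{thm:KLS}
Let $(E_u)_{u\in U}$ be subsets of the ground set $E$ of a matroid such that each element lies in at most two of them, and let $b$ be a positive integer. If some point $x$ of the base polytope satisfies $\sum_{e\in E_u}x_e\le b$ for all $u$, then some base $B$ satisfies $|B\cap E_u|\le b+1$ for all $u$.
\end{thm}

The next lemma replaces the fractional hypothesis by a rank condition of toughness type.

\begin{lem}\label{lem:base}
Let $E$, $(E_u)_{u\in U}$, and $b$ be as in Theorem~\ref{thm:KLS}, and let $\rho$ be the rank function. If for all $S\subseteq U$,
$$\rho(E)-\rho\Big(E\setminus\bigcup_{u\in S}E_u\Big)\le\frac b2|S|,$$
then some base $B$ satisfies $|B\cap E_u|\le b+1$ for all $u$.
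\end{lem}

\begin{proof}
Let $w:U\to[0,\infty)$. Give each element $e$ the cost $c(e)=\max\{w(u):e\in E_u\}$, where an empty maximum is zero. Let $B$ be a base of minimum cost found by the greedy algorithm. For $\theta\ge0$, the number of elements of $B$ with cost above $\theta$ is
$$\rho(E)-\rho(\{e:c(e)\le\theta\})\le\frac b2\,|\{u:w(u)>\theta\}|.$$
Integrating over $\theta$ gives
$$\sum_uw(u)|B\cap E_u|\le2\sum_{e\in B}c(e)\le b\sum_uw(u).$$
Since $w$ was arbitrary, linear programming duality gives a convex combination of bases satisfying the hypothesis of Theorem~\ref{thm:KLS}.
\end{proof}

We shall also need to avoid prescribed pairs of elements.

\begin{lem}\label{lem:half}
Let $M$ be a disjoint union of $2j$ bases of a matroid $\mathcal N$, and let some disjoint pairs of elements of $M$ be given. Then $M$ contains a disjoint union of $j$ bases that has at most one element from each pair.
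\end{lem}

\begin{proof}
The vector with value $\frac12$ on $M$ is the average of two bases of $\mathcal N^j$. It also lies in the independence polytope of the partition matroid defined by the pairs. By Edmonds' matroid intersection polytope theorem, the two matroids have a common independent subset of $M$ of size at least $|M|/2$. Such a set is a disjoint union of $j$ bases of $\mathcal N$.
\end{proof}

\subsection{Rigid graphs}

Whenever a positive integer $d$ is given, we put $D=\binom{d+1}2$. Place the vertices $v$ of a graph $X$ at generic points $p_v\in\mathbb R^d$. A {\bf motion} of $X$ is a family of vectors $q_v\in\mathbb R^d$ with $\langle q_u-q_v,p_u-p_v\rangle=0$ for all $uv\in E(X)$. These linear equations define the {\bf rigidity matroid} on $E(X)$. We write $r_d(X)$ for its rank and
$$\phi(X)=d|V(X)|-r_d(X)$$
for the dimension of the space of motions. If $|V(X)|\ge d$, then $\phi(X)\ge D$, and $X$ is called {\bf $d$-rigid} when equality holds. The following facts are standard; see~\cite{GSS}.
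\begin{itemize}
\item[(R1)] Complete graphs of order at least $d$ are $d$-rigid. Every $d$-rigid graph of order greater than $d$ is $d$-connected.
\item[(R2)] A motion that vanishes at $d$ neighbours of a vertex vanishes at that vertex.
\item[(R3)] If $X$ is $d$-rigid and both $A$ and $V(X)\setminus A$ have at least $d$ vertices, then $d_X(A)\ge D$.
\end{itemize}
For (R3), note that the edges not in the cut have rank at most $d|V(X)|-2D$. We also rely on the next two theorems.

\begin{thm}[Vill\'anyi~\cite{Vil}]\label{thm:Vil}
Every $2D$-connected graph is $d$-rigid.
\end{thm}

\begin{thm}[Mader~\cite{Mader}]\label{thm:Mader}
Every graph with average degree at least $4k$ has a $k$-connected subgraph.
\end{thm}

\section{Edge-disjoint rigid factors with small degrees}\label{sec:rigid}

Packings of $d$-rigid factors in highly connected graphs were found by Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi~\cite{GJKV}, and with the sharp connectivity by Bai, Bang-Jensen, and Yan~\cite{BBY}. We need such a packing with bounded degrees. In view of Lemma~\ref{lem:base}, we must estimate the rank that is lost when vertices are deleted. We first show that many independent motions force many large sets with a small common boundary.

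\begin{lem}\label{lem:structure}
Let $d\ge2$ and let $L\ge3D^2$ be an integer. Let $X$ be a nonnull graph with $\delta(X)\ge9L$ that is not $d$-rigid. Then there are disjoint vertex sets $Z,P_1,\dots,P_r$ with $r\ge2$ such that $|P_i|\ge L$ and $N_X(P_i)\subseteq Z$ for each $i$, and
$$|Z|\le8D(r-1),\qquad \phi(X)-D\le D\Big(1+\frac{8D}L\Big)(r-1).$$
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Vil}, adding an edge between two vertices of a $2D$-connected subgraph does not change $\phi(X)$. So we may assume that the vertex set of every $2D$-connected subgraph of $X$ is a clique.

Choose $Z$ maximizing $2D\,\omega(X\setminus Z)-|Z|$, and put $w=\omega(X\setminus Z)$. Comparison with the empty set gives $w\ge1$ and $|Z|\le2Dw$. By maximality, no component of $X\setminus Z$ has a vertex cut of size less than $2D$. Hence all these components are complete. Let $P_1,\dots,P_r$ be the vertex sets of those of order at least $L$.

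Pick one vertex from each of the other $w-r$ components, and consider the bipartite graph formed by the edges between these vertices and $Z$. It has at most $3Dw$ vertices and at least $8L(w-r)$ edges. It has no $2D$-connected subgraph, because such a subgraph would contain two picked vertices, and these are nonadjacent in $X$. Theorem~\ref{thm:Mader} now gives
$$8L(w-r)\le12D^2w\le4Lw.$$
Thus $w\le2r$, so that $r\ge1$ and $|Z|\le4Dr$.

Start with $U=P_1\cup\dots\cup P_r$ and enlarge $U$ as follows until $U=V(X)$. If some vertex outside $U$ has $d$ neighbours in $U$, add it to $U$. Otherwise $\delta(X\setminus U)\ge8L$, so $X\setminus U$ has a $2L$-connected subgraph. Its vertex set is a clique of size greater than $2L$, and we add this clique to $U$. The vertices of this clique outside $Z$ lie in a single component of order less than $L$. So the clique has more than $L$ vertices in $Z$. Therefore the number $r'$ of added cliques satisfies $r'\le|Z|/L\le4Dr/L$.

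By (R2), a motion that vanishes on $P_1,\dots,P_r$ and on the added cliques vanishes everywhere. By (R1), it follows that $\phi(X)\le D(r+r')$. If $r=1$, then $r'\le 4D/L<1$ and $X$ is $d$-rigid, a contradiction. So $r\ge2$, and both inequalities follow from $r\le2(r-1)$.
\end{proof}

Let $\rho_s(G)$ be the rank of $E(G)$ in the union of $s$ copies of the rigidity matroid. The next theorem is the estimate on which both of our constructions rest.

\begin{thm}\label{thm:rank}
Let $d\ge7$, $s\ge1$, and $t\ge\max\{120D^2,(s+400)D\}$. If $G$ is $(t,a)$-tough, then
$$\rho_s(G)\ge s\big(d|V(G)|-D\big)-3sda.$$
\end{thm}

\begin{proof}
By (\ref{eq:union}), it suffices to prove that for every $Y\subseteq E(G)$,
\begin{equation}\label{eq:goal}
s\big(\phi(G-Y)-D\big)\le|Y|+3sda.
\end{equation}
Put $L=\lfloor t/36\rfloor$, so that $L\ge t/40\ge3D^2$. Repeatedly delete from $G-Y$ a vertex whose current degree is less than $9L$. Let $W$ be the set of deleted vertices, and let $X$ be the remaining graph. Let $Y_1$ be the set of edges of $Y$ with an end in $W$, and put $Y_2=Y\setminus Y_1$.

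At most $t|W|/4+|Y_1|$ edges of $G$ meet $W$, so $\sum_{v\in W}d_G(v)\le t|W|/2+2|Y_1|$. Lemma~\ref{lem:low} with $h=t$ and $\beta=t+1$ gives $\sum_{v\in W}(t-d_G(v))\le(t+1)a$. Hence $|W|\le2(1+1/t)a+4|Y_1|/t$. Since $D\ge4d$, we have $t\ge4(sd+1)$, and therefore
\begin{equation}\label{eq:W}
(sd+1)|W|\le(2sd+3)a+|Y_1|.
\end{equation}

\medskip\noindent{\bf Claim.} $s(\phi(X)-D)\le a+|W|+|Y_2|$.

\medskip\noindent{\bf Proof of Claim.}
We may assume that $X$ is nonnull and not $d$-rigid. Take $Z,P_1,\dots,P_r$ from Lemma~\ref{lem:structure}. Every edge of $G$ between two different sets $P_i$ lies in $Y_2$. Choose one vertex from each $P_i$, uniformly and independently. The expected number of edges of $G$ among the chosen vertices is at most $|Y_2|/L^2$. So $G$ has an independent set $I$ of size at least $r-|Y_2|/L^2$ whose vertices lie in distinct sets $P_i$.

Delete from $G$ the sets $W$ and $Z$ and, for each edge of $Y_2$, one end that is not in $I$. The vertices of $I$ now lie in distinct components. Hence
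$$t(|I|-1)\le a+|W|+|Z|+|Y_2|,$$
which is trivially true also when $|I|\le1$. It follows that
$$(t-8D)(r-1)\le\Big(1+\frac t{L^2}\Big)\big(a+|W|+|Y_2|\big).$$
On the other hand, since $D\ge28$ and $t\ge120D^2$,
$$sD\Big(1+\frac{8D}L\Big)\Big(1+\frac t{L^2}\Big)\le sD\Big(1+\frac{320D}t\Big)\Big(1+\frac{1600}t\Big)\le sD\Big(1+\frac{392D}t\Big)\le t-8D.$$
Together with the bound on $\phi(X)$ in Lemma~\ref{lem:structure}, these inequalities prove the claim.

\medskip
Clearly $\phi(G-Y)\le\phi(X)+d|W|$. By the claim and (\ref{eq:W}),
$$s\big(\phi(G-Y)-D\big)\le a+(sd+1)|W|+|Y_2|\le(2sd+4)a+|Y|,$$
which implies (\ref{eq:goal}).
\end{proof}

\begin{cor}\label{cor:rigid}
Let $d$, $s$, and $t$ be as in Theorem~\ref{thm:rank}. Every $(t,0)$-tough graph $G$ has $s$ edge-disjoint $d$-rigid factors whose union has maximum degree at most $8sd+1$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:rank}, $\rho_s(G)=s(d|V(G)|-D)$. So every base of the union matroid splits into $s$ edge-disjoint $d$-rigid factors. Applying the same theorem to $G\setminus S$ gives $\rho_s(G)-\rho_s(G\setminus S)\le4sd|S|$. Now use Lemma~\ref{lem:base} with $b=8sd$, where $E_u$ is the set of edges incident to the vertex $u$.
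\end{proof}

\section{Regular factors of large degree}\label{sec:large}

In this section, we complete a union of rigid factors to a regular factor. One further rigid factor is left unused, in order to control the components in Tutte's condition. The degree may be odd here.

\begin{thm}\label{thm:large}
There are constants $k_0$ and $c_0$ such that for $k\ge k_0$, every $(k+c_0\sqrt k,0)$-tough graph $G$ with $k|V(G)|$ even has a $k$-edge-connected $k$-factor.
\end{thm}

\begin{proof}
Define
$$d=\lfloor k^{1/4}/4\rfloor,\quad s=\lceil k/D\rceil+1,\quad \Delta=8sd+1,\quad h=\frac{kD}{D-1},\quad \beta=k-\Delta.$$
Then $D=\Theta(\sqrt k)$, $120D^2\le k$, $\Delta=O(k^{3/4})$, and $h=k+O(\sqrt k)$. Take $k_0$ so large that $d\ge7$ and $d+D+\Delta<k$. The number
$$t=\max\Big\{k+402D,\ h+\frac{(h+1-\beta)^2}{4\beta}\Big\}$$
is $k+O(\sqrt k)$, so we may assume that $G$ is $(t,0)$-tough.

Take $s$ factors as in Corollary~\ref{cor:rigid}. Let $R$ be one of them, and let $H_0$ be the union of the others. Every $k$-factor $H$ containing $H_0$ is $k$-edge-connected. Indeed, if both sides of a cut have at least $d$ vertices, then by (R3) the cut has at least $(s-1)D\ge k$ edges. If a side $A$ satisfies $1\le|A|<d$, then $d_H(A)\ge|A|(k+1-|A|)\ge k$.

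It remains to find an $f$-factor of $G'=G-E(H_0)$, where $f(v)=k-d_{H_0}(v)$. Note that $f$ is positive and has even sum. Let $S$ and $T$ be disjoint vertex sets, and put $g(v)=(h-d_{G\setminus S}(v))^+$ for $v\notin S$. Among the components of $G'\setminus(S\cup T)$,
\begin{itemize}
\item at most one misses fewer than $d$ vertices of $G$;
\item at most $\sum_{v\in S}d_R(v)$ are joined to $S$ by an edge of $R$;
\item at most $\frac1D\sum_{v\in T}d_{G'\setminus S}(v)$ are joined to $T$ by at least $D$ edges of $G'$.
\end{itemize}
Let $C$ be the vertex set of any other component. Then $d_R(C)<D$, so $|C|<d$ by (R3). Each $v\in C$ therefore satisfies $d_{G\setminus S}(v)<d+D+\Delta<k$, and so $g(v)\ge1$. Hence there are at most $\sum_{v\notin S\cup T}g(v)$ such components.

For $v\in T$, we have $d_{G'\setminus S}(v)\ge d_{G\setminus S}(v)-d_{H_0}(v)$. Thus
$$f(v)-\Big(1-\frac1D\Big)d_{G'\setminus S}(v)\le k-\Big(1-\frac1D\Big)d_{G\setminus S}(v)\le g(v).$$
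Moreover, Lemma~\ref{lem:low} applied to $G\setminus S$ gives $\sum_{v\notin S}g(v)\le(k-\Delta)|S|$. Altogether,
\begin{align*}
\omega(G'\setminus(S\cup T))+\sum_{v\in T}\big(f(v)-d_{G'\setminus S}(v)\big)
&\le1+\sum_{v\in S}d_R(v)+\sum_{v\notin S}g(v)\\
&\le1+\sum_{v\in S}\big(d_R(v)+k-\Delta\big)\le1+\sum_{v\in S}f(v),
\end{align*}
because $d_R(v)+d_{H_0}(v)\le\Delta$. Theorem~\ref{thm:Tutte} gives the required $f$-factor.
\end{proof}

\section{Regular factors of every even degree at least four}\label{sec:all}

When $m$ is small, the degrees in Corollary~\ref{cor:rigid} are too large. We shall instead apply rigidity to a graph whose vertices are paths of $G$. This gives a factor of maximum degree three, which we then enlarge step by step.

\subsection{Deleting edges while keeping toughness}

Deleting a factor of bounded degree may disconnect a tough graph. The next two lemmas let us avoid this. In both proofs, we use the fact that a graph $G'$ is $t$-tough if
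\begin{equation}\label{eq:tough}
\omega(G'\setminus Z)\le1+\frac{|Z|}{2t}\quad\text{for all }Z\subseteq V(G').
\end{equation}

\begin{lem}\label{lem:reserve}
Fix positive integers $t$ and $\Delta$. Every sufficiently tough graph $G$ has a $(t,0)$-tough factor $G^*$ such that $G-E(F)$ is $(t,0)$-tough for every factor $F$ of $G^*$ with $\Delta(F)\le\Delta$.
\end{lem}

\begin{proof}
Choose $d\ge7$ with $(16d+1)/D\le1/(4t)$. By Corollary~\ref{cor:rigid}, $G$ has edge-disjoint $d$-rigid factors $R_1$ and $R_2$ of maximum degree at most $16d+1$. Put $G^*=G-E(R_2)$. Let $G'$ be either $G^*$ or one of the graphs $G-E(F)$. Then $G'$ contains some $R_i$, and it is obtained from $G$ by deleting a factor of maximum degree at most $\max\{\Delta,16d+1\}$.

If $G'\setminus Z$ has two or more components of order at least $d$, then by (R3) each of them sends at least $D$ edges of $R_i$ to $Z$. So there are at most $1+|Z|/(4t)$ components of order at least $d$. By Corollary~\ref{cor:small}, there are at most $|Z|/(4t)$ others. This proves (\ref{eq:tough}).
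\end{proof}

The second lemma uses the greedy spanner construction of~\cite{ADDJS}.

\begin{lem}\label{lem:girth}
Fix positive integers $t$, $\Delta$, and $\ell$. Let $G$ be sufficiently tough, and let $B$ be a factor of $G$ with $\Delta(B)\le\Delta$. Then $G$ has a $(t,0)$-tough factor $G'$ such that $G'\cap B$ has no cycle of length at most $\ell$.
\end{lem}

\begin{proof}
Let $B'$ be a maximal factor of $B$ with no cycle of length at most $\ell$, and put $G'=G-(E(B)\setminus E(B'))$. The ends of each deleted edge are joined in $B'$ by a path of length less than $\ell$. Given $Z$, let $Z^*$ be the set of vertices at distance at most $\ell$ from $Z$ in $B$. Then $|Z^*|\le b|Z|$, where $b=(\Delta+1)^\ell$.

If a deleted edge has its ends outside $Z^*$, then its path in $B'$ avoids $Z$. So the vertices of each component of $G\setminus Z^*$ lie in one component of $G'\setminus Z$. We may assume that $G$ is $6bt$-tough. The number of components of $G'\setminus Z$ not contained in $Z^*$ is then at most $\omega(G\setminus Z^*)\le1+|Z|/(6t)$. At most $|Z|/(6t)$ components of order greater than $6bt$ are contained in $Z^*$. By Corollary~\ref{cor:small}, at most $|Z|/(6t)$ components have order at most $6bt$. Again (\ref{eq:tough}) holds.
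\end{proof}

\subsection{A $\{2,3\}$-factor whose small cuts are local}

We first cover the vertices by long paths. Matching random layers of a regular graph is a familiar way to build linear forests; see for example~\cite{FFJ}. Here we allow a path to skip a layer, which gives enough room to make every path long.

\begin{lem}\label{lem:paths}
Fix an even integer $L\ge20$. Every sufficiently tough graph $G$ has a factor $F$ with the following properties.
\begin{enumerate}
\item Each component of $F$ is a path whose vertices are divided into three consecutive subpaths, called {\bf pieces}, each of order between $L/2$ and $L$.
\item There are pairwise disjoint sets $N_v$, one for each end $v$ of these paths, such that $N_v$ consists of three neighbours of $v$ in $G$, all lying in middle pieces.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=3L$ and $\varepsilon=1/(2p)$, and let $K$ be a large even integer. By Theorem~\ref{thm:EJKS}, $G$ has a $K$-factor $Q$. Place the vertices into layers $V_1,\dots,V_p$ uniformly and independently. Call a vertex bad if, for some $i$, its number of $Q$-neighbours in $V_i$ differs from $K/p$ by more than $\varepsilon K/p$. By the Chernoff bound, this event has probability at most $2p\exp(-\varepsilon^2K/(3p))$. It is mutually independent of all but at most $K^2$ of the other such events. For large $K$, the Lov\'asz Local Lemma gives a partition with no bad vertex.

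Form a bipartite graph with two copies $x'$ and $x''$ of each vertex $x$. Join $x'$ to $y''$ if $xy\in E(Q)$, $x\in V_i$, and $y\in V_{i+1}\cup V_{i+2}$ for some $i$. For $x\in V_i$ with $i\le p-2$, let $x'$ spread weight $1-i/p$ evenly over its edges to layer $i+1$, and weight $i/p$ evenly over its edges to layer $i+2$. For $y\in V_j$ with $j\ge2$, the vertex $y''$ receives weight at most
$$\frac{1+\varepsilon}{1-\varepsilon}\Big(1-\frac{j-1}p+\frac{j-2}p\Big)=\frac{1+\varepsilon}{1-\varepsilon}\Big(1-\frac1p\Big)\le1.$$
By Hall's theorem, some matching covers all $x'$ with $x\notin V_{p-1}\cup V_p$. Symmetrically, some matching covers all $y''$ with $y\notin V_1\cup V_2$. By the Mendelsohn--Dulmage theorem, a single matching covers both sets.

This matching defines a factor $F$ consisting of paths that start in $V_1\cup V_2$, advance by one or two layers at each step, and end in $V_{p-1}\cup V_p$. Divide each path according to the first, middle, and last $L$ layers. This gives the first property.

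Each end of a path has at least $L(1-\varepsilon)K/p$ neighbours in $Q$ lying in middle pieces. Each vertex is adjacent in $Q$ to at most $4(1+\varepsilon)K/p$ ends. The first number is at least three times the second, so Hall's theorem gives the sets $N_v$.
\end{proof}

Next we join the pieces by a matching. Ellingham and Zha~\cite{EZ} used a matching to make a factor connected. We need the graph formed on the pieces to be highly vertex-connected.

\begin{thm}\label{thm:skeleton}
For every $k\ge3$ there is an integer $\ell$ such that every sufficiently tough graph $G$ has a $\{2,3\}$-factor $H$ with the following property. Whenever $V(G)$ is split into two nonempty sides joined by fewer than $k$ edges of $H$, one of the sides $A$ satisfies both of these conditions:
\begin{itemize}
\item[(a)] $|A|\le\ell$;
\item[(b)] if $d_H(A)\le2$, then $H[A]$ is a path and all its vertices have degree two in $H$.
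\end{itemize}
In particular, $H$ is $2$-edge-connected.
\end{thm}

\begin{proof}
Put $d=\max\{7,k\}$, $L=240d$, $\ell=kL$, and $t=120D^2$. Then Theorem~\ref{thm:rank} applies with $s=8$. We may assume that $G$ is $(L(t+1),0)$-tough. Take $F$ and the sets $N_v$ from Lemma~\ref{lem:paths}, and let $\mathcal P$ be the set of pieces. Note that $|\mathcal P|>t>d$. Partition $V(G)$ into {\bf groups}, namely the sets $N_v$ and the remaining single vertices.

Let $\mathcal N$ be the following matroid on the edges of $G$ that join different pieces. A set is independent if its edges join distinct pairs of pieces and these pairs are independent in the rigidity matroid of the complete graph on $\mathcal P$.

\medskip\noindent{\bf Claim.} The matroid $\mathcal N$ has rank $d|\mathcal P|-D$, and it has a base $M$ such that each group meets at most one edge of $M$.

\medskip\noindent{\bf Proof of Claim.}
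For $S\subseteq V(G)$, let $\Gamma_S$ be the graph whose vertices are the pieces not contained in $S$, two of them being adjacent if an edge of $G\setminus S$ joins them. If $\Gamma_S\setminus Z$ is disconnected, then deleting $S$ and the pieces of $Z$ from $G$ shows that $Lt\,\omega(\Gamma_S\setminus Z)\le|S|+L|Z|$. If $\Gamma_S\setminus Z$ is a single vertex, then $L(t+1)\le|V(G)|\le|S|+L(|Z|+1)$. Thus $\Gamma_S$ is $(t,|S|/L)$-tough. It has at least $|\mathcal P|-2|S|/L$ vertices. By Theorem~\ref{thm:rank}, the elements of $\mathcal N$ with no end in $S$ have rank at least
$$8(d|\mathcal P|-D)-\frac{16d|S|}L-\frac{24d|S|}L=8(d|\mathcal P|-D)-\frac{|S|}6$$
in $\mathcal N^8$. Taking $S=\emptyset$ shows that $\mathcal N$ has the stated rank, and that each base of $\mathcal N^8$ is a disjoint union of eight bases of $\mathcal N$.

If $S$ is a union of $j$ groups, then $|S|/6\le j/2$. So Lemma~\ref{lem:base} with $b=1$ gives a base $M_0$ of $\mathcal N^8$ such that each group meets at most two of its edges. Say that two edges of $M_0$ conflict if they meet a common group. Each edge conflicts with at most two others. Hence the conflicting pairs can be split into three families, each consisting of disjoint pairs. Apply Lemma~\ref{lem:half} to these families in turn, passing from eight bases to four, two, and one. The final base has no conflicting pair, and the claim follows.

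\medskip
The set $M$ is a matching, and each $N_v$ contains a vertex $w_v$ not covered by $M$. Let $H$ consist of $F$, all edges $vw_v$, and those edges of $M$ that do not join consecutive pieces of one path. Then $H$ is a $\{2,3\}$-factor. Any two pieces joined by $M$ are still joined in $H$. So the graph obtained from $H$ by contracting the pieces is $d$-rigid, and hence $d$-connected.

Consider a cut of $H$ with fewer than $k$ edges. Any two pieces are joined by $k$ internally disjoint paths in the contracted graph, and hence by $k$ edge-disjoint paths in $H$. So one side $A$ of the cut contains no whole piece. Every piece meeting $A$ then contains an edge of the cut, which proves (a).

Now suppose that $d_H(A)\le2$. Each component of $F[A]$ sends at least one edge of $F$ out of $A$. Suppose first that some component contains no end of a path of $F$. It sends out two edges of $F$. So it is the whole of $F[A]$, and no other edge of $H$ leaves $A$. The set $A$ lies within two consecutive pieces and contains no end. Therefore $H[A]=F[A]$, and (b) holds.

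Otherwise, every component of $F[A]$ contains an end $v$, and so lies in a first or last piece. Then $A$ avoids the middle pieces, and each component sends both an edge of $F$ and the edge $vw_v$ out of $A$. So there is only one component, and no other edge leaves $A$. Since $A$ lies in one piece, we have $H[A]=F[A]$, and (b) holds again.
\end{proof}

Before completing this factor, we record what it gives for long cycles.

\begin{cor}\label{cor:cycle}
Every sufficiently tough graph of order $n$ has a cycle of length $\Omega(n^{0.8})$.
\end{cor}

\begin{proof}
Take $H$ from Theorem~\ref{thm:skeleton} with $k=3$. We may assume that $H$ is not a cycle. By (a) and (b), it arises from a $3$-edge-connected cubic multigraph by subdividing each edge at most $\ell$ times. This multigraph has $\Omega(n)$ vertices, and so it is simple and $3$-connected when $n$ is large. Liu, Yu, and Zhang~\cite{LYZ} proved that every $3$-connected cubic graph of order $N$ has a cycle of length $\Omega(N^{0.8})$.
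\end{proof}

\subsection{Completing the factor}

We now raise the degree and the edge-connectivity together, two at a time.

\begin{thm}\label{thm:fixed}
Fix $m\ge2$. Every sufficiently tough graph $G$ has a $2m$-edge-connected $2m$-factor.
\end{thm}

\begin{proof}
Take $\ell$ from Theorem~\ref{thm:skeleton} with $k=2m$. We prove the following statement by induction on $j$, for $1\le j\le m$. For every $t$, each sufficiently tough graph has edge-disjoint factors $H_j$ and $G_j$ such that
\begin{itemize}
\item $G_j$ is $(t,0)$-tough;
\item if $j=1$, then $H_1$ is a factor as in Theorem~\ref{thm:skeleton};
\item if $j\ge2$, then $H_j$ is a $2j$-edge-connected $2j$-factor containing such a factor $H_1$.
\end{itemize}
For $j=1$, apply Lemma~\ref{lem:reserve} with $\Delta=3$ and a large toughness parameter. Find $H_1$ inside $G^*$, and put $G_1=G-E(H_1)$.

Now let $1\le j<m$. By induction, we have $H_j$ and $G_j$, with $G_j$ as tough as we wish. Let $B$ consist of the edges of $G_j$ whose ends are at distance at most $\ell$ in $H_j$. Then $\Delta(B)\le(2m+1)^\ell$. By Lemma~\ref{lem:girth}, $G_j$ has a factor $G'$, again as tough as we wish, such that $G'\cap B$ has no cycle of length at most $\ell$.

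The function $f(v)=2j+2-d_{H_j}(v)$ takes values in $\{1,2\}$ and has even sum. By Lemma~\ref{lem:reserve} and Corollary~\ref{cor:12}, $G'$ has an $f$-factor $F$ such that $G_{j+1}=G'-E(F)$ is $(t,0)$-tough. Put $H_{j+1}=H_j\cup F$, which is a $(2j+2)$-factor.

Suppose that some cut of $H_{j+1}$ has fewer than $2j+2$ edges. It has fewer than $k$ edges of $H_1$, so we may take its side $A$ as in Theorem~\ref{thm:skeleton}. All cuts of $H_{j+1}$ have even size, and $H_j$ is $2j$-edge-connected. Hence
$$d_{H_j}(A)=2j\quad\text{and}\quad d_F(A)=0.$$
Each component of $H_j[A]$ sends at least $2j$ edges out of $A$, so $H_j[A]$ is connected. As $|A|\le\ell$, all edges of $F[A]$ lie in $G'\cap B$. Furthermore, $f=2$ on $A$. This is clear for $j\ge2$, and it follows from (b) for $j=1$. Thus $F[A]$ is $2$-regular, and so it contains a cycle of length at most $\ell$. This contradicts the choice of $G'$.
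\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A complete graph of order at least $2m+1$ contains the $m$th power of a Hamiltonian cycle, which is $2m$-regular and $2m$-edge-connected. The graph $K_{2m}$ decomposes into $m$ Hamiltonian paths. A noncomplete $t$-tough graph has at least $2t+2$ vertices, and so it is $(t,0)$-tough. For such graphs, Theorem~\ref{thm:large} gives a $2m$-edge-connected $2m$-factor when $2m\ge k_0$. After enlarging $c$, Theorem~\ref{thm:fixed} covers the finitely many remaining values $m\ge2$. Finally, every $2m$-edge-connected graph is $m$-tree-connected, by the theorem of Nash-Williams and Tutte (see~\cite{Sch}).
\end{proof}

\section{Sharpness}\label{sec:sharp}

We finish with the two lower bounds. The first uses a parity obstruction of the kind introduced in~\cite{EJKS}, and the second is an edge count.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
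For the first assertion, put $k=2m$ and $p=k^2+k+1$, and let $N$ be a large odd integer. Take disjoint cliques $C_1,\dots,C_p$ of size $N$, a clique $C_0$ of size $pN(k-1)$, and independent sets $T_1,\dots,T_p$ of size $N$. Join each vertex of $T_i$ to one vertex of $C_i$ and to $k-1$ vertices of $C_0$, using every clique vertex exactly once. Finally, add a set $S$ of $k$ vertices adjacent to all other vertices. Call this graph $G$.

Let $G\setminus Z$ be disconnected, so that $S\subseteq Z$. Suppose that exactly $x$ components avoid $C_0\cup\dots\cup C_p$. They are single vertices with disjoint neighbourhoods outside $S$, so $|Z|\ge k(x+1)$. For each $i\ge1$, there are $N$ disjoint paths between $C_i$ and $C_0$. So if $|Z|<N$, there is only one further component. In every case there are at most $p+1$ further components. Thus
$$\omega(G\setminus Z)\le\Big(\frac1k+\frac pN\Big)|Z|,$$
and $G$ is $(k-\varepsilon)$-tough for large $N$.

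Suppose that $H$ is an $m$-tree-connected factor with $\Delta(H)\le k$. Since $2|E(H)|\ge k(|V(G)|-1)$, at most $k$ vertices have degree less than $k$ in $H$. Also, at most $k^2$ edges of $H$ meet $S$. So for some $i\ge1$, all vertices of $C_i\cup T_i$ have degree $k$ in $H$ and have no $H$-neighbour in $S$. Then $H$ contains all $N$ edges between $T_i$ and $C_i$, and $d_H(C_i)=N$ is odd. This is impossible, as all degrees in $C_i$ are even.

For the second assertion, put $q=\lceil\sqrt{2m}\,\rceil$ and $j=2m+1-2q$, so that $1\le j<q^2$. Take a clique $C$ of size $pj$, where $p$ is large, and split it into $p$ sets of size $j$. Join each of these sets completely to its own copy of $K_q$. Add a set $S$ of $j$ vertices adjacent to all other vertices, and call this graph $G$.

Every vertex cut $Z$ contains $S$. It also contains a separate $j$-set for each component of $G\setminus Z$ that avoids $C$. At most one component meets $C$, so $G$ is $j$-tough. The vertices in the copies of $K_q$ have degree $2m-q$ in $G\setminus S$. Hence a factor $H$ with $\Delta(H)\le2m+1$ satisfies
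$$2|E(H)|\le pq(2m-q)+pj(2m+1)+2j(2m+1)=2mp(q+j)-p(q^2-j)+2j(2m+1).$$
For large $p$, this is less than $2mp(q+j)\le2m(|V(G)|-1)$. So $H$ is not $m$-tree-connected.
\end{proof}

\end{document}
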